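\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}

\title{On the stability rate of Heisenberg groups in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that some permutations satisfy the defining relations of a group at all but a $\delta$-fraction of the points. The stability rate of the group measures how many of their values must be changed to make the relations hold everywhere. If a fraction $O(\delta^{1/D})$ always suffices, the group is polynomially stable, and the infimum of such $D$ is its degree of polynomial stability. Becker and Mosheiff bounded this degree for abelian groups. They asked for exact values, and for what happens in groups of polynomial growth.

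We determine the degree for all Heisenberg groups. In dimension $2k+1$ it is exactly $(k+1)(k+2)$, and we find the stability rate up to a factor $\log^3(1/\delta)$. Thus the classical Heisenberg group has degree $6$, although its growth has degree $4$. We also prove a lower bound for every finitely generated torsion-free nilpotent group of class two, which always exceeds the degree of growth. The proofs describe the local structure of an almost-action by lattices, and show that lattices with a short vector occur rarely.
\end{abstract}

\section{Introduction}

Suppose that a tuple of permutations of a finite set satisfies a system of equations at almost every point. Can a few values be changed so that the equations hold at every point, and if so, how few? The first question goes back to Glebsky and Rivera \cite{gr}, and the second to Becker and Mosheiff \cite{bm}. Both ask when a structure that is locally correct almost everywhere is close to one that is globally correct. We begin by making them precise.

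Let $\Gamma=\langle S\mid \mathcal R\rangle$ be a finite presentation. An {\em $S$-set} is a set $X$ equipped with a permutation $x\mapsto xs$ for each $s\in S$. If $X$ is finite, its {\em local defect} is
$$\frac{1}{|X|}\,|\{(x,w)\in X\times\mathcal R:\ xw\neq x\}|,$$
and its {\em global defect} is the minimum, over all actions $*$ of $\Gamma$ on $X$, of
$$\frac{1}{|X|}\,|\{(x,s)\in X\times S:\ x*s\neq xs\}|.$$

\begin{definition}[Becker, Mosheiff \cite{bm}]
The {\em stability rate} $\SR_\Gamma(\delta)$ is the supremum of the global defects of the finite $S$-sets with local defect at most $\delta$. The group $\Gamma$ is {\em stable} if $\SR_\Gamma(\delta)\to0$ as $\delta\to0$. Its {\em degree of polynomial stability} is
$$\deg(\Gamma)=\inf\{D\geq1:\ \SR_\Gamma(\delta)=O(\delta^{1/D})\},$$
and $\Gamma$ is {\em polynomially stable} if $\deg(\Gamma)<\infty$.
\end{definition}

Neither stability nor the degree depends on the presentation \cite{ap,bm}. Arzhantseva and P\u{a}unescu \cite{ap} proved that finitely generated abelian groups are stable. Their theorem has been strengthened in two directions.

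\begin{theorem}[Becker, Lubotzky, Thom \cite{blt}]
\label{thm:blt}
Every virtually polycyclic group is stable.
\end{theorem}

\begin{theorem}[Becker, Mosheiff \cite{bm}]
\label{thm:bm}
Every finitely generated abelian group is polynomially stable, and $\deg(\Z^d)\geq d$.
\end{theorem}

The proof of Theorem \ref{thm:blt} gives no rate, and the upper bound on $\deg(\Z^d)$ in \cite{bm} is exponential in $d$. Quantitative stability has since been studied for surface groups, in a model where points may be added \cite{llm}, for groups with very poor stability \cite{bradford}, and for unitary representations of the lamplighter group \cite{dv}.

In \cite[Section 6]{bm}, Becker and Mosheiff ask for exact values of the degree, starting with $\Z^2$, and they ask whether polynomial stability extends to groups of polynomial growth. Together, these questions lead to the following.

\begin{problem}
\label{prob:main}
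Determine the degree of polynomial stability of a non-abelian nilpotent group.
\end{problem}

We know of no published upper bound on the stability rate of a non-abelian torsion-free nilpotent group. In this paper we solve Problem \ref{prob:main} for the Heisenberg groups.

\begin{definition}
\label{defn:heis}
Let $k,d_1,\ldots,d_k$ be positive integers. The corresponding {\em Heisenberg group of dimension $2k+1$} has generators $s_1,\ldots,s_{2k},c$, and relations saying that
$$s_{k+i}s_i=s_is_{k+i}c^{d_i}\qquad(1\leq i\leq k)$$
and that all other pairs of generators commute.
\end{definition}

The usual integer Heisenberg groups have $d_1=\cdots=d_k=1$. By the normal form for alternating integer matrices, every finitely generated torsion-free nilpotent group of class two with cyclic centre is of the above form. Our main result is as follows.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a Heisenberg group of dimension $2k+1$, and let $E=(k+1)(k+2)$. There is $C>0$ such that
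$$C^{-1}\delta^{1/E}\ \leq\ \SR_\Gamma(\delta)\ \leq\ C\,\delta^{1/E}\log^3(1/\delta)$$
for all sufficiently small $\delta>0$. In particular, $\deg(\Gamma)=(k+1)(k+2)$.
\end{theorem}

In view of Theorem \ref{thm:bm}, one might have expected the answer to be the degree of growth, which is $2k+2$. Theorem \ref{thm:main} shows that the ratio of the two degrees is unbounded.

\begin{remark}
The canonical tester of \cite{bm} evaluates random relators at random points. By Theorem \ref{thm:main}, for the Heisenberg relations it needs $\epsilon^{-(k+1)(k+2)+o(1)}$ samples to detect every global defect of at least $\epsilon$, and this number suffices.
\end{remark}

The lower bound holds much more generally. Let $\Gamma$ be a finitely generated torsion-free nilpotent group of class two, and let $Z$ be the subgroup of elements having a positive power in $[\Gamma,\Gamma]$. Then $Z$ is central, and $M=\Gamma/Z$ and $Z$ are free abelian, of ranks $n_1$ and $n_2$, say. The degree of growth of $\Gamma$ is $n_1+2n_2$. Commutation defines an alternating map $\omega:M\times M\to Z$. Let $a$ be the largest rank of a subgroup of $M$ on which $\omega$ vanishes, and let $2q$ be the largest rank of a form $\lambda\circ\omega$ with $\lambda\in\Hom(Z,\Z)$.

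\begin{theorem}
\label{thm:lower}
With this notation, let $D=(a+2n_2)(q+1)$. Then $\SR_\Gamma(\delta)=\Omega(\delta^{1/D})$ as $\delta\to0$. Moreover, $D>n_1+2n_2$.
\end{theorem}

For a Heisenberg group we have $n_2=1$ and $a=q=k$, so Theorem \ref{thm:lower} gives the lower bound in Theorem \ref{thm:main}.

Our method has a parallel in the work of Benjamini and Ellis \cite{be} on random graphs whose balls all look like those of a given Cayley graph. They replace each component by a subgroup, describe the subgroup by a lattice, and show by counting that few lattices contain a short vector. Following them, we describe local structure by subgroups, here the stabilizers in an almost-action. For the lower bound, a similar count supplies an action whose point stabilizers mostly meet a certain abelian subgroup in a lattice with no short vector. These lattices then have short bases, so every nearby action has an orbit as large as the original one. Deleting one point therefore produces an $S$-set that is hard to repair.

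For the upper bound we are given the almost-action, and cannot choose its lattices at random. We put $t\approx\delta^{-1/E}$ and proceed in three steps.
\begin{itemize}
\item We show that a region which looks like $\Gamma$ up to radius $\rho$ can be repaired at a cost of about $1/\rho$ per point. It remains to deal with points fixed by short non-trivial words.

\item Away from the defects, the generators permute the cycles of $c$, and the stabilizer of a cycle is described by a lattice in $\Z^{2k}$. Where this lattice is dense compared with the length of the cycle, we cut out large tiles and close each one up into an action. If the lattice has $\nu$ short directions, a tile may need $t^{(\nu+2)(2k-\nu+1)}$ points. The maximum of this exponent is $E$.

\item Where the lattice is sparse, we move along a generator. This conjugates the stabilizer, and sweeps it through many subgroups, few of which contain a short element. Hence few points are fixed by a short word.
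\end{itemize}

Some other ideas are borrowed. The repair of almost-actions by tiling is used in \cite{bm}, following Ornstein and Weiss \cite{ow}, together with the reduction theory of lattices. Our third step is a quantitative form of an observation in \cite{blt}, that an atom of an invariant random subgroup has finitely many conjugates. Deleting a point from an action is a device of Becker and Lubotzky \cite{bl}. We also use a discrete form of Strichartz's self-similar tiles \cite{strichartz}, the random partitions of C\u{a}linescu, Karloff and Rabani \cite{ckr}, and an averaging argument of Blum, Luby and Rubinfeld \cite{blr}.

Section \ref{sec:related} lists some questions that we leave open. Section \ref{sec:background} collects the tools we need and describes the local structure of an almost-action. We prove the upper bound in Theorem \ref{thm:main} in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

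\section{Related problems}
\label{sec:related}

Our upper bound uses the fact that the centre is cyclic, and we have not solved Problem \ref{prob:main} for other nilpotent groups. Two cases seem natural to try next. For the product of a Heisenberg group of dimension $2k+1$ with $\Z^l$, Theorem \ref{thm:lower} gives degree at least $(k+1)(k+l+2)$. For the free nilpotent group of class two on $g$ generators, whose growth has degree $g^2$, it gives at least $(g^2-g+1)(\lfloor g/2\rfloor+1)$.

\begin{question}
Is Theorem \ref{thm:lower} sharp for these two families?
\end{question}

The quantity $a$ in Theorem \ref{thm:lower} is defined by rational subspaces, which suggests the following.

\begin{question}
Can two lattices in the same nilpotent Lie group have different degrees of polynomial stability?
\end{question}

Finally, we do not know the exact order of the rate in Theorem \ref{thm:main}.

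\begin{question}
Is any logarithmic factor needed in Theorem \ref{thm:main}?
\end{question}

\section{Definitions, background and tools}
\label{sec:background}

\subsection{Basic notation and conventions}

We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$ depending only on the presentation, and $f\asymp g$ if $f\ll g\ll f$. The constants $C_1,C_2,\ldots$ also depend only on the presentation, and are chosen in that order.

A {\em word} is a word in $S\cup S^{-1}$, and its {\em value} is the element of $\Gamma$ that it represents. Words act on the right on the points and the subsets of an $S$-set. Distances in an $S$-set are measured by word length, and $B(x,a)$ is the ball of radius $a$ about $x$. We regard $\Gamma$ as an $S$-set under right multiplication.

If $P$ is a finite subset of an $S$-set, we let $\cost(P)$ be the minimum, over all actions $*$ of $\Gamma$ on $P$, of the number of pairs $(x,s)\in P\times S$ with $x*s\neq xs$. The global defect of $X$ is therefore $\cost(X)/|X|$. A single point has cost at most $|S|$, and
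$$\cost(P\cup P')\leq\cost(P)+\cost(P')\qquad\text{if }P\cap P'=\emptyset.$$

For $v\in\R^n$, we write $|v|$ and $|v|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms, and we put $\BB(a)=\{v\in\Z^n:\ |v|\leq a\}$.

\subsection{Background from the geometry of numbers and group theory}

The first fact consists of standard forms of Minkowski's second theorem; see \cite[Section 3.5]{tv} and \cite{cassels}. Its implied constants depend only on $n$.

\begin{fact}
\label{fact:mink}
Let $U$ be a lattice of rank $j$ in $\R^n$, with successive minima $\lambda_1\leq\cdots\leq\lambda_j$ for some norm. The number of vectors of $U$ of norm at most $a$ is $\asymp\prod_i\max(1,a/\lambda_i)$, and $U$ has a basis of vectors of norm $O(\lambda_j)$. If $j=n$, then $\lambda_1\cdots\lambda_n$ is at most $2^n$ times the covolume of $U$ divided by the volume of the unit ball.
\end{fact}

\begin{fact}[Steinitz's lemma \cite{gs}]
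\label{fact:steinitz}
If finitely many vectors of norm at most $a$ in $\R^n$ have sum zero, then they can be ordered so that every partial sum has norm at most $na$.
\end{fact}

\begin{fact}[See \cite{bass}]
\label{fact:growth}
Let $\Gamma$ and $Z$ be as in Theorem \ref{thm:lower}, and let $\rho\geq1$. A ball of radius $\rho$ in $\Gamma$ has $\asymp\rho^{n_1+2n_2}$ elements. An element of $Z$ whose coordinates in a fixed basis are $O(\rho^2)$ has word length $O(\rho)$.
\end{fact}

\subsection{The local structure of an almost-action}

From here until the end of Section \ref{sec:upper}, $\Gamma$ is the group in Definition \ref{defn:heis}, $n=2k$, and $X$ is a finite $S$-set. For $v\in\Z^n$ and $z\in\Z$, we write $(v,z)$ both for the word $s_1^{v_1}\cdots s_n^{v_n}c^z$ and for its value. Each element of $\Gamma$ has exactly one such {\em normal form}, and
$$(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')),\qquad\text{where }\beta(v,v')=\sum_{i=1}^kd_iv_{k+i}v'_i.$$
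The form $\omega(v,v')=\beta(v,v')-\beta(v',v)$ is non-degenerate, and in $\Gamma$ we have
\begin{equation}
\label{eq:comm}
(v,z)(v',z')=(v',z')(v,z)\,c^{\omega(v,v')}.
\end{equation}

Call $x\in X$ {\em good} if $xw=xw'$ for all words $w,w'$ of length at most $2+\max_id_i$ that have the same value. Let $b$ be the number of points that are not good. Each of the finitely many words $w'w^{-1}$ is a product of conjugates of relators and their inverses. Hence $b\ll\delta|X|$ if $X$ has local defect at most $\delta$.

\begin{lemma}
\label{lemma:box}
There is $C_1$ with the following property. Let $I\subset\BB(H)$ be a product of intervals containing $0$, and suppose that $x(v,z)$ is good whenever $v\in I$ and $|z|\leq C_1H$. If all prefixes of a word $w$ have values in $I\times[-H,H]$, and $w$ has value $(v,z)$, then $xw=x(v,z)$.
\end{lemma}

\begin{proof}
By induction on the length of $w$, it is enough to show that
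$$x(v,z)s_i=x(v+e_i,\,z+\beta(v,e_i))$$
whenever $v,v+e_i\in I$ and $|z|\leq H$. (A step $s_i^{-1}$ is the same identity read backwards.) Since $s_i$ and $c$ commute at good points, we may assume that $z=0$.

We induct on $\sum_{j>i}|v_j|$, the identity being trivial if this is zero. Otherwise, the word $(v,0)$ consists of a word $(v',0)$ followed by a letter $s=s_j^{\pm1}$ with $j>i$. Write $ss_i=s_isc^\gamma$ in $\Gamma$. As $x(v',0)$ is good, the inductive hypothesis gives
$$x(v,0)s_i=x(v',0)s_isc^\gamma=x(v'+e_i,\beta(v',e_i))\,sc^\gamma.$$
Since $|\beta(v',e_i)|\ll H$, we may move $s$ to the left past the power of $c$, which gives the identity.
\end{proof}

A {\em cycle} is an orbit of $c$ on $X$, and it is {\em clean} if all of its points are good. At most $b$ cycles are not clean. If $y$ is clean, then $ys_i^{\pm1}$ is a cycle of the same length. For a cycle $y$, let $R(y)\in\{0,1,\ldots,\infty\}$ be the least length of a word $w$ in the $s_i^{\pm1}$ such that $yw$ is not a clean cycle.

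Suppose that $y$ has length $m$, that $x\in y$, and that a word $w$ has at most $R(y)$ letters other than $c^{\pm1}$. We can put $w$ into normal form by exchanging and cancelling adjacent letters, and each exchange takes place at a point of a clean cycle. Therefore
\begin{equation}
\label{eq:words}
yw\text{ is a cycle of length }m,\text{ and }xw\text{ depends only on the value of }w\text{ in }\Gamma/\langle c^m\rangle.
\end{equation}
If $w$ has value $(v,z)$, we may thus write $y+v$ for $yw$. We define
$$\Sigma_y=\{v\in\BB(R(y)):\ y+v=y\}.$$
The next lemma says that $\Sigma_y$ is locally constant, and that its short vectors are those of a lattice.

\begin{lemma}
\label{lemma:lattice}
Let $y$ be a cycle, and let $R=R(y)$.
\begin{enumerate}
\item[(i)] If $|v|\leq R/2$, then $R(y+v)\geq R-|v|$, and $\Sigma_{y+v}$ and $\Sigma_y$ agree on $\BB(R/2)$.
\item[(ii)] If $a\leq R/(2n+1)$, and $U$ is the lattice generated by $\Sigma_y\cap\BB(a)$, then $U\cap\BB(a)=\Sigma_y\cap\BB(a)$.
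\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) is clear. For $|u|\leq R/2$ we have $(y+v)+u=(y+u)+v$. Since words act injectively on subsets, this equals $y+v$ exactly when $y+u=y$.

For (ii), note that $\Sigma_y$ is symmetric, and contains $u+u'$ whenever $u,u'\in\Sigma_y$ and $|u|+|u'|\leq R$. Write $v\in U\cap\BB(a)$ as a sum of elements of $\Sigma_y\cap\BB(a)$. Order these elements together with $-v$ as in Fact \ref{fact:steinitz}, and rotate the list so that $-v$ comes last. All partial sums now have norm at most $2na$. By induction they lie in $\Sigma_y$, up to and including $v$.
\end{proof}

We also need to control the cycles that lie close to a defect.

\begin{lemma}
\label{lemma:classes}
Let $a\geq1$. There are $O(ba^n)$ cycles $y$ with $R(y)\leq a$. The cycles with $a\leq R(y)<2a$ can be divided into $O(b)$ classes, in such a way that any two members $y,y'$ of a class satisfy $y'=y+u$ with $|u|\leq a/(4n+2)$.
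\end{lemma}

\begin{proof}
If $R(y)$ is finite, choose a shortest word taking $y$ to a cycle $y_0$ that is not clean, and let its value be $(v,z)$. By (\ref{eq:words}), $|v|=R(y)$ and $y+v=y_0$. So $y$ is determined by the pair $(y_0,v)$, which proves the first statement.

Divide $\BB(2a)$ into $O(1)$ pieces, each of diameter at most $a/(4n+2)$ and contained in a closed orthant. Classify $y$ by $y_0$ and by the piece containing $v$. Suppose that $y,y'$ are in the same class, with vectors $v,v'$. Let $v''$ be the vector in their orthant with $|v''_i|=\min(|v_i|,|v'_i|)$. The word $(v'',0)$ takes both $y+(v-v'')$ and $y'+(v'-v'')$ to $y_0$, so these cycles are equal. Since $|v-v''|+|v'-v''|=|v-v'|\leq R(y)$, it follows that $y'=y+(v-v')$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:main}}
\label{sec:upper}

Fix a power of two $t\geq2$, and put
$$\Phi=|X|/t+b\,t^{E-1}.$$
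We shall prove the following.

\begin{proposition}
\label{prop:upper}
We have $\cost(X)\ll\Phi\log^3t$.
\end{proposition}

Since $b\ll\delta|X|$, the upper bound in Theorem \ref{thm:main} follows on taking $t\asymp\delta^{-1/E}$. The value of $E$ enters only through the inequalities
\begin{equation}
\label{eq:E}
4k+2\leq E\qquad\text{and}\qquad(\nu+2)(n-\nu+1)\leq E\quad(\nu\in\Z).
\end{equation}
The second holds because its two factors are integers with sum $2k+3$.

\subsection{Regions that look like the group}

We start with subsets of $\Gamma$ itself.

\begin{lemma}
\label{lemma:dyadic}
Every finite set $P\subset\Gamma$ satisfies $\cost(P)\ll\sum_{g\in P}1/\dist(g,\Gamma\setminus P)$.
\end{lemma}

\begin{proof}
Let $v^{(j)}$ be obtained from $v\in\Z^n$ by rounding each coordinate down to a multiple of $2^j$, and define
$$\theta_j(v,z)=z-\sum_{h=0}^{j-1}\beta\big(v^{(h+1)},\,v^{(h)}-v^{(h+1)}\big).$$
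A {\em block of level $j$} is a set on which the pair $(v^{(j)},\lfloor\theta_j/4^j\rfloor)$ takes a given value. Blocks of level $0$ are points. The difference $\theta_{j+1}-\theta_j$ is a multiple of $4^j$ determined by $v^{(j)}$, so each block of level $j$ lies in one of level $j+1$.

Let $\Gamma_j$ be the subgroup $2^j\Z^n\times4^j\Z$. For $(u,\zeta)\in\Gamma_j$ we have
$$\theta_j\big((u,\zeta)(v,z)\big)=\theta_j(v,z)+\zeta+\beta(u,v^{(j)}).$$
Hence $\Gamma_j$, acting on the left, permutes the blocks of level $j$ simply transitively. Each is a translate of
$$T_j=\{(v,z):\ v\in[0,2^j)^n,\ 0\leq\theta_j(v,z)<4^j\},$$
which has diameter $O(2^j)$ by Fact \ref{fact:growth}. Identifying $T_j$ with $\Gamma_j\backslash\Gamma$ gives an action on $T_j$, which agrees with $g\mapsto gs$ whenever $gs\in T_j$.

We bound the fraction of $g=(v,z)\in T_j$ with $gs\notin T_j$. For $s=c$ it is $4^{-j}$. For $s=s_i$, let $h$ be least with $(v+e_i)^{(h)}=v^{(h)}$. A fraction $2^{-j}$ of the points have $h>j$, and each value $1\leq h\leq j$ occurs for a fraction $2^{-h}$. In the latter case $\theta_j-\theta_h$ is the same at $g$ and $gs_i$, while
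$$\theta_h(v,z)=z-\beta(v^{(h)},v-v^{(h)})+O(4^h).$$
It follows that $\theta_j(gs_i)-\theta_j(g)=\beta(v-v^{(h)},e_i)+O(4^h)=O(4^h)$. The required fraction is therefore $\ll2^{-j}+\sum_{h\leq j}2^{-h}4^{h-j}\ll2^{-j}$. So a block of level $j$ costs $O(2^{-j})$ per point.

Now partition $P$ into the maximal blocks that it contains. If $g$ lies in such a block of level $j$, then its block of level $j+1$ leaves $P$, so $\dist(g,\Gamma\setminus P)\ll2^j$. The lemma follows.
\end{proof}

For $x\in X$, let $\rho(x)$ be the largest integer $\rho\leq t$ such that, for words $w,w'$ of length at most $\rho$, we have $xw=xw'$ if and only if $w$ and $w'$ have the same value. For $A\subset X$, put
$$\rho_A(x)=\min\big(\rho(x),\dist(x,X\setminus A)\big).$$
This function is $1$-Lipschitz.

\begin{lemma}
\label{lemma:free}
Every $A\subset X$ satisfies $\cost(A)\ll(\log t)\sum_{x\in A}1/(1+\rho_A(x))$.
\end{lemma}

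\begin{proof}
Choose a maximal family of points $x_1,x_2,\ldots$ with $\rho_j:=\rho_A(x_j)\geq100$ for which the balls $B(x_j,\rho_j/100)$ are disjoint. By maximality and the Lipschitz property, each $x$ with $\rho_A(x)\geq100$ lies in some $B(x_j,\rho_j/40)$. Choose independent uniform radii $r_j\in[\rho_j/20,\rho_j/10]$, and let
$$P_j=B(x_j,r_j)\setminus\bigcup_{i<j}B(x_i,r_i)\subset A.$$
The map $g\mapsto x_jg$ identifies the ball of radius $\rho_j$ in $\Gamma$ with $B(x_j,\rho_j)$, so Lemma \ref{lemma:dyadic} applies to $P_j$. We treat the points of $A$ outside the $P_j$ as singletons. Every point with $\rho_A(x)<100$ then contributes $O(1)$ to the cost.

Let $\rho=\rho_A(x)\geq100$ and $1\leq a\leq\rho/100$. If $B(x_j,r_j)$ can meet $B(x,a)$, then $\dist(x,x_j)\leq\rho_j/9$ by the Lipschitz property. Hence $\rho_j\asymp\rho$ and $B(x_j,\rho_j/100)\subset B(x,\rho)$. By Fact \ref{fact:growth}, only $O(1)$ indices $j$ qualify. For each of them, $B(x_j,r_j)$ meets $B(x,a)$ without containing it with probability $O(a/\rho)$.

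So with probability $1-O(a/\rho)$, the ball $B(x,a)$ lies inside a single $P_j$. The expected contribution of $x$ to the bound in Lemma \ref{lemma:dyadic} is therefore
$$\ll\sum_{a\geq1}\frac{\min(1,a/\rho)}{a^2}\ll\frac{\log t}{\rho}.$$
Some choice of the radii does at least as well as the expectation.
\end{proof}

\subsection{Tiles made of cycles}

Put $C_2=8n+4$, and call a cycle $y$ {\em near} if $R(y)<C_2t$. Suppose that $y$ is not near and has length $m$. Write $N(a)=|\Sigma_y\cap\BB(a)|$. By Lemma \ref{lemma:lattice}(ii) and Fact \ref{fact:mink}, we have $N(2a)\ll N(a)$ for $a\leq t$. We call $y$ {\em passive} if $N(t)t^2<m$, and {\em active} otherwise.

If $y$ is active, let $\sigma\in\{1,2,4,\ldots,t\}$ be least with $N(\sigma)\sigma^2\geq m$. Then
\begin{equation}
\label{eq:sigma}
m\leq N(\sigma)\sigma^2\ll m.
\end{equation}
We also put
$$L=m\lceil t/m\rceil,\qquad r=Lt/\sigma,\qquad\ell=\frac{r}{8n(2n)^n}.$$
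Thus $m$ divides $L$, and $t\leq L\leq r$. All of these numbers depend only on $m$ and $\Sigma_y\cap\BB(t)$.

\begin{lemma}
\label{lemma:tiles}
There are a constant $C_4\geq1$ and a random set $A\subset X$ with the following properties.
\begin{enumerate}
\item[(i)] We always have $\cost(X\setminus A)\ll|X|/t$.
\item[(ii)] For each integer $1\leq\tau\leq t$, there are always $O(\tau|X|/t)$ points of $A$ within distance $\tau$ of $X\setminus A$.
\item[(iii)] If $x$ lies on an active cycle $y$ with $R(y)\geq C_4r$, then $\Prob\{x\in A\}\ll\sigma/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_3$ be a large constant. A {\em centre} is an active cycle $y$ with $R(y)\geq C_3r$ and $L\leq\ell$. We give each centre a chart, cut the chart into tiles, and then select disjoint tiles at random.

{\em Charts.} Let $y$ be a centre. Let $U$ be the lattice generated by $\Sigma_y\cap\BB(12nr)$, let $V$ be the real span of $\Sigma_y\cap\BB(r)$, and put $U_0=U\cap V$. By Lemma \ref{lemma:lattice}(ii), $U$ and $\Sigma_y$ agree on $\BB(12nr)$.

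Take a matrix whose columns form a basis of $V$, and choose $\dim V$ of its rows so as to maximize the absolute value of the minor. Let $J$ index the remaining rows; we make one such choice for each subspace $V$. Then $\R^n=V\oplus\R^J$. By Cramer's rule, the projection $\pi:\R^n\to\R^J$ along $V$ satisfies $|\pi e_i|_\infty\leq1$ for all $i$.

The space $V$ has a basis in $U_0\cap\BB(r)$. This has two consequences. First, each $v\in\Z^n$ with $|\pi v|_\infty\leq2\ell$ is congruent modulo $U_0$ to a vector of norm at most $3nr$. Second,
\begin{equation}
\label{eq:transverse}
u\in U\text{ and }|\pi u|_\infty\leq4\ell\quad\Longrightarrow\quad u\in U_0.
\end{equation}
Indeed, $V/U_0$ is covered by at most $(2n)^n$ sets of diameter at most $r/2$. By the pigeonhole principle, there are $1\leq j\leq(2n)^n$ and $u_0\in U_0$ with $|j(u-\pi u)-u_0|\leq r/2$. As $|j\pi u|\leq r/2$, we get $ju-u_0\in U\cap\BB(r)\subset V$, which proves (\ref{eq:transverse}).

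For $v\in\Z^n/U_0$ with $|\pi v|_\infty\leq2\ell$, define $\psi_y(v)=y+v'$, where $v'$ is any representative of norm at most $6nr$. This is well defined, and it is injective by (\ref{eq:transverse}). Adding $\pm e_i$ to $v$ corresponds to applying $s_i^{\pm1}$. The group $\Z^J$ acts freely on $\Z^n/U_0$, with a finite number $\kappa$ of orbits. Hence a half-open cube in $\R^J$ of integer side $a$ contains $\pi v$ for exactly $\kappa a^{|J|}$ classes $v$.

{\em Tiles.} Let $Q_y$ be the union of the cycles $\psi_y(v)$ with $|\pi v|_\infty\leq\ell$. Consider the translates $\Box$ of $[0,L)^J$ by $L\Z^J$ that lie in $[-\ell,\ell]^J$. For each of them, the union $P$ of the cycles $\psi_y(v)$ with $\pi v\in\Box$ is a {\em tile of $y$}. It has $m\kappa L^{|J|}$ points.

We define an action on $P$. For $\xi\in\Z^J$, let $w_\xi$ be the word $\prod_{j\in J}s_j^{-L\xi_j}$. Put $x*c^{\pm1}=xc^{\pm1}$. For $x\in\psi_y(v)\subset P$, put
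$$x*s_i^{\pm1}=xs_i^{\pm1}w_\xi,$$
where $\xi\in\{0,\pm1\}^J$ is determined by $\pi(v\pm e_i)-L\xi\in\Box$. This point lies on $\psi_y(v\pm e_i-L\xi)$, and so in $P$.

Let $w$ be a relator, or a letter followed by its inverse. Then $x*w=xw'$, where $w'$ is obtained from $w$ by inserting words $w_\xi$. The inserted vectors $\xi$ have sum zero, since the initial and final values of $\pi$ lie in $\Box$ and differ by $L$ times this sum. Because $m$ divides $L$, each $w_\xi$ is central in $\Gamma/\langle c^m\rangle$, so $w'$ is trivial in that group. Its length is $O(L)$, so if $C_3$ is large then (\ref{eq:words}) gives $xw'=x$. Hence $*$ is an action of $\Gamma$.

We have $\xi=0$ unless $\pi v$ is within distance $1$ of the boundary of $\Box$. Thus
\begin{equation}
\label{eq:tilecost}
\cost(P)\ll|P|/L\leq|P|/t.
\end{equation}
Similarly, for an integer $\tau\leq t\leq L\leq\ell$, the number of points outside $P$ and within distance $\tau$ of it is at most
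\begin{equation}
\label{eq:tilenbhd}
m\kappa\big((L+2\tau)^{|J|}-L^{|J|}\big)\ll\tau|P|/t.
\end{equation}

{\em Selection.} Put the centres in a uniformly random order. Keep a tile of $y$ if it is disjoint from $Q_{y'}$ for every centre $y'$ before $y$. The tiles that we keep are disjoint. Let $A$ be the complement of their union. Then (i) and (ii) follow from (\ref{eq:tilecost}) and (\ref{eq:tilenbhd}).

For (iii), let $C_4=C_3+3n$, and let $y_1$ be active with $R(y_1)\geq C_4r$. We may assume that $L\leq\ell$, since otherwise $\sigma/t=L/r\gg1$. By Lemma \ref{lemma:lattice}(i), every cycle $\psi_{y_1}(v)$ is a centre with the same data $m,\sigma,r,U_0,\pi$ as $y_1$. Also, if $y'$ is any centre for which $Q_{y'}$ meets $Q_{y_1}$, then $y'$ has these same data. To see this, apply Lemma \ref{lemma:lattice}(i) to a common cycle, first to compare $m$, $\sigma$ and $r$, and then to compare the lattices.

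Let $y=\psi_{y_1}(v)$ be the first centre in the order among those with $|\pi v|_\infty\leq\ell+L$. Suppose that $|\pi v|_\infty\leq\ell-L$. Then $y_1$ lies in a tile $P$ of $y$, and $P$ consists of cycles $\psi_{y_1}(v')$ with $|\pi v'|_\infty<L$. Any centre $y'$ for which $Q_{y'}$ meets $P$ is of the form $\psi_{y_1}(v'')$ with $|\pi v''|_\infty\leq\ell+L$, so it does not precede $y$. Hence $P$ is kept. Counting the classes in the two cubes, we see that our supposition fails with probability $O(L/\ell)=O(\sigma/t)$.
\end{proof}

A tile cannot be placed close to a defect. The next lemma bounds the number of points that a defect can affect, and it is where the exponent $E$ arises.

\begin{lemma}
\label{lemma:volume}
Let $y$ be active, and let $t\leq a\leq\min(R(y)/(4n+2),\,2C_4r)$. Then
$$m\,|\{y+v:\ v\in\BB(a)\}|\ll\sigma t^{E-1}.$$
\end{lemma}

\begin{proof}
Let $N=N(\sigma)$, and let $\nu$ be the dimension of the span of $\Sigma_y\cap\BB(\sigma)$. By Lemma \ref{lemma:lattice}(ii) and Fact \ref{fact:mink},
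$$N\ll\sigma^\nu\qquad\text{and}\qquad N(a)\gg N\cdot(a/\sigma)^\nu.$$
Each cycle $y+v$ with $v\in\BB(a)$ equals $y+v'$ for at least $N(a)$ vectors $v'\in\BB(2a)$. Using (\ref{eq:sigma}), the quantity to be bounded is therefore
$$\ll\frac{ma^n}{N(a)}\ll\frac mN\,\sigma^\nu a^{n-\nu}\ll\sigma^{\nu+2}r^{n-\nu}.$$
If $m\geq t$, then $r=mt/\sigma\leq N\sigma t\ll t^{\nu+2}$. By (\ref{eq:E}), we obtain
$$\sigma^{\nu+2}r^{n-\nu}\ll\sigma\,t^{\nu+1+(\nu+2)(n-\nu)}=\sigma\,t^{(\nu+2)(n-\nu+1)-1}\leq\sigma t^{E-1}.$$
If $m<t$, then $\sigma\leq r\leq2t^2/\sigma$, and so $\sigma^{\nu+2}r^{n-\nu}\leq\sigma^2r^n\ll t^{2n}\leq t^{E-1}$.
\end{proof}

\subsection{Few of the remaining points are fixed by a short word}

Let $A$ be the random set in Lemma \ref{lemma:tiles}, and fix $\tau\in\{1,2,4,\ldots,t\}$. For $x\in X$, let $m(x)$ be the length of its cycle, and let $N_x$ be the number of $u\in\BB(2\tau)$ such that $x(u,0)$ lies on this cycle. If the cycle is not near, then $N_x=N(2\tau)$. Define
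$$f(x)=\min\left(1,\frac{N_x\tau^2}{m(x)}\right),\qquad W(x)=\max_{1\leq i\leq n,\ 0\leq j\leq m(x)}\Prob\{xs_i^{-j}\in A\}.$$
One may think of $f(x)$ as the chance that a random conjugate of the stabilizer of $x$ contains a non-trivial element of length $O(\tau)$.

\begin{lemma}
\label{lemma:weights}
We have $\sum_{x\in X}W(x)f(x)\ll\tau\Phi\log t$.
\end{lemma}

\begin{proof}
We divide the cycles into four kinds, using $W\leq1$ for all but the third.

A near cycle contributes $O(\tau^{n+2})$, since $N_x\ll\tau^n$. By Lemma \ref{lemma:classes} there are $O(bt^n)$ of them. By (\ref{eq:E}), their total contribution is $\ll b\tau t^{2n+1}\leq b\tau t^{E-1}$.

On a passive cycle, $f\ll N(t)\tau^2/m\leq\tau^2/t^2$. These cycles contribute $O(\tau|X|/t)$.

On an active cycle we have
\begin{equation}
\label{eq:f}
f\ll\tau/\sigma.
\end{equation}
This is trivial if $\tau\geq\sigma$, and otherwise it follows from $N(2\tau)\leq N(\sigma)$ and (\ref{eq:sigma}). Suppose that $y$ is active and $R(y)\geq2C_4r$. Since $m\leq r$, Lemma \ref{lemma:lattice}(i) shows that Lemma \ref{lemma:tiles}(iii) applies, with the same $\sigma$, to each cycle $y-je_i$ with $0\leq j\leq m$. So $W\ll\sigma/t$ on $y$, and these cycles also contribute $O(\tau|X|/t)$.

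There remain the active cycles with $R(y)<2C_4r$. As $r\ll t^{n+3}$, each satisfies $a\leq R(y)<2a$ for one of $O(\log t)$ powers of two $a$, and here $a/(4n+2)\geq t$. Fix $a$, and consider a class from Lemma \ref{lemma:classes} that contains such a cycle $y$. By Lemma \ref{lemma:lattice}(i), all cycles of the class have the same length and the same value of $f$. By Lemma \ref{lemma:volume} and (\ref{eq:f}), the class contributes $O(\tau t^{E-1})$. There are $O(b\log t)$ classes in all, so the lemma follows.
\end{proof}

We now carry out the third step described in the Introduction.

\begin{lemma}
\label{lemma:short}
The expected number of $x\in A$ with $\rho(x)<\tau$ is $O(\tau\Phi\log t)$.
\end{lemma}

\begin{proof}
Choose $C_5\geq1$ so that $|z|\leq C_5\tau^2$ for the value $(u,z)$ of every word of length at most $2\tau$, and $|\omega(u,u')|\leq C_5\tau^2$ for all $u,u'\in\BB(2\tau)$. Let $H=C_6\tau^{k+1}t$, where $C_6$ is large, and let
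$$I_i=\{v\in\Z^n:\ |v_i|\leq5\tau^kt,\ |v_j|\leq4\tau\text{ for }j\neq i\}.$$
Call $x$ {\em regular} if it satisfies the hypothesis of Lemma \ref{lemma:box} for this $H$ and each of $I_1,\ldots,I_n$. Each word permutes $X$, so by (\ref{eq:E}) the number of points that are not regular is
$$\ll b\cdot\tau^{n-1}\tau^kt\cdot\tau^{k+1}t=b\tau^{4k}t^2\leq b\tau t^{E-1}.$$
The points with $m(x)\leq C_5\tau^2$ have $f(x)\gg1$, so Lemma \ref{lemma:weights} bounds the expected number of them in $A$.

Call $x$ a {\em source} if it is regular, $m(x)>C_5\tau^2$ and $\rho(x)<\tau$. By Lemma \ref{lemma:box}, a source $x$ is fixed by a word $w$ of length at most $2\tau$ whose value $(u,z)$ is non-trivial. We have $u\neq0$, since otherwise $m(x)\leq|z|$. Choose such a word, and an index $i$ with $|\omega(u,e_i)|\geq|u|/n$. Put
$$T=\min(m(x),\tau^kt).$$
We let $x$ send a mass $\Prob\{x\in A\}/T$ to $xs_i^j$, for each $0\leq j<T$. It suffices to bound the total mass received.

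Let $x'=xs_i^j$ be one of these points. We make three observations. In each, we apply Lemma \ref{lemma:box} at $x$ to two words with the same value, whose prefixes lie in $I_i\times[-H,H]$ if $C_6$ is large.

First, compare $s_i^jc^h$ with $c^hs_i^j$ for $1\leq h\leq C_5\tau^{k+1}t$. We find that $c^h$ fixes $x$ if and only if it fixes $x'$. Hence $m:=m(x')$ exceeds $C_5\tau^2$, and $T=\min(m,\tau^kt)$. In particular, $T$ is determined by $x'$.

Second, compare $ws_i^j$ with $s_i^j\,(u,z+j\omega(u,e_i))$, using (\ref{eq:comm}). This gives
\begin{equation}
\label{eq:moved}
x'(u,\,z+j\omega(u,e_i))=x'.
\end{equation}

Third, let $\mathcal U$ be the set of vectors $u$ chosen by the sources that send mass to $x'$. By (\ref{eq:moved}), $|\mathcal U|\leq N_{x'}$. If $u,u'\in\mathcal U$, then $x'$ is fixed by words $g=(u,\zeta)$ and $g'=(u',\zeta')$ with $\zeta,\zeta'=O(\tau^{k+1}t)$. Comparing $s_i^jgg'$ with $s_i^jg'gc^{\omega(u,u')}$ shows that $m$ divides $\omega(u,u')$, which is therefore zero. So $\mathcal U$ spans an isotropic subspace, of dimension at most $k$. It has $O(a^k)$ elements of norm at most $a$, for every $a\geq1$, and hence
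\begin{equation}
\label{eq:harmonic}
\sum_{u\in\mathcal U}\frac1{|u|}\ll\tau^{k-1}\log t.
\end{equation}

Let $\mu(x')$ be $1/T$ times the number of pairs $(i,j)$ through which $x'$ receives mass. Then $\mu(x')\leq n$, and $x'$ receives at most $W(x')\mu(x')$, because $T\leq m$. Fix $i$ and $u\in\mathcal U$. The integers $\zeta$ with $x'(u,\zeta)=x'$ form one residue class modulo $m$. By (\ref{eq:moved}), $j\omega(u,e_i)$ is within $C_5\tau^2$ of this class, for each relevant $j$. As $|\omega(u,e_i)|\asymp|u|$ and $0\leq j<T$, only $O(1+|u|T/m)$ members of the class can occur. Each accounts for $O(\tau^2/|u|)$ values of $j$. Therefore
$$\mu(x')\ll\sum_{u\in\mathcal U}\left(\frac{\tau^2}{|u|T}+\frac{\tau^2}{m}\right).$$
If $T=m$, the first term of each summand is at most the second. If $T=\tau^kt$, then by (\ref{eq:harmonic}) the first terms have sum $O((\tau/t)\log t)$. Since also $\mu(x')\leq n$, in both cases
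$$\mu(x')\ll f(x')+\frac\tau t\log t.$$
We multiply by $W(x')\leq1$, sum over $x'$, and apply Lemma \ref{lemma:weights}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Proposition \ref{prop:upper}.]
By Lemma \ref{lemma:tiles}(i) and Lemma \ref{lemma:free}, every outcome of $A$ satisfies
$$\cost(X)\ll(\log t)\left(\frac{|X|}{t}+\sum_{\tau\in\{1,2,4,\ldots,t\}}\frac1\tau\,|\{x\in A:\ \rho_A(x)<\tau\}|\right).$$
If $\rho_A(x)<\tau$, then either $x$ is within distance $\tau$ of $X\setminus A$, or $\rho(x)<\tau$. By Lemma \ref{lemma:tiles}(ii) and Lemma \ref{lemma:short}, each of the $O(\log t)$ terms of the sum has expectation $O(\Phi\log t)$. Taking expectations proves the proposition.
\end{proof}

\section{Nilpotent groups of class two}
\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}, and so complete the proof of Theorem \ref{thm:main}. We use the notation $\Gamma,Z,M,\omega,a,q$ of Theorem \ref{thm:lower}, and fix a finite presentation of $\Gamma$. We first show that nearby actions have the same short stabilizers at most points.

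\begin{lemma}
\label{lemma:close}
Suppose that two actions $x\mapsto xg$ and $x\mapsto x*g$ of $\Gamma$ on a finite set $X$ differ on at most $\epsilon|X|$ pairs $(x,s)\in X\times S$. Let $\rho\geq1$. Then for all but $O(\epsilon\rho|X|)$ points $x$, the two stabilizers of $x$ contain the same elements of word length at most $\rho$.
\end{lemma}

\begin{proof}
Let $B(\rho)$ denote the ball about the identity in $\Gamma$. For each $g\in B(2\rho)$, at most $2\rho\epsilon|X|$ points satisfy $xg\neq x*g$. By Fact \ref{fact:growth}, $|B(2\rho)|\ll|B(\rho)|$. So for all but $O(\epsilon\rho|X|)$ points $x$, fewer than $|B(\rho)|/2$ elements $g\in B(2\rho)$ satisfy $xg\neq x*g$.

For such an $x$ and any $g\in B(\rho)$, there is $h\in B(\rho)$ with $xh=x*h$ and $x(gh)=x*(gh)$. Then $xg=x$ if and only if $x(gh)=xh$, which holds if and only if $x*g=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}.]
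Let $U\leq M$ be a maximal subgroup of rank $a$ on which $\omega$ vanishes. Then $M/U$ is torsion-free, and $U=\{v\in M:\ \omega(v,U)=0\}$. For each of the $n_2$ coordinate functionals $\lambda$ on $Z$, the group $U$ is isotropic for $\lambda\circ\omega$, which has rank at most $2q$. So its orthogonal complement for this form has corank at most $q$. It follows that $n_1-a\leq n_2q$, and hence
$$D=a+2n_2+aq+2n_2q>n_1+2n_2.$$

Let $\Lambda$ be the preimage of $U$ in $\Gamma$. This is an abelian normal subgroup, which we identify with $\Z^a\times\Z^{n_2}$, the second factor being $Z$. Let $p$ be a large prime, and put $\rho=p^{1/(a+2n_2)}$. Give $\Lambda\otimes\R$ the norm
$$\|(u,z)\|=\max\big(|u|_\infty/\rho,\ |z|_\infty/\rho^2\big).$$
Its unit ball has volume $2^{a+n_2}p$. By Fact \ref{fact:growth}, an element of $\Lambda$ of norm $O(1)$ has word length $O(\rho)$.

{\em Choosing a lattice.} Call $\chi\in\Hom(\Lambda,\F_p)$ {\em balanced} if its kernel has no non-zero element of norm at most $1/24$. For large $p$, there are at most $p/8$ such elements of $\Lambda$, and none of them lies in $p\Lambda$. So a uniformly random $\chi$ is balanced with probability at least $7/8$. By Fact \ref{fact:mink}, the kernel of a balanced $\chi$ has all successive minima $\asymp1$. It is therefore generated by elements of word length at most $C_7\rho$, for some constant $C_7$.

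For $g\in\Gamma$, define $\chi_g(h)=\chi(ghg^{-1})$. This depends only on $\chi$ and the image of $g$ in $M/pM$, and it is uniformly distributed when $\chi$ is. By Markov's inequality, with probability at least $3/4$ the map $\chi_g$ is balanced for at least half of the classes in $M/pM$.

Let $\lambda$ be the restriction of $\chi$ to $Z$. The form $\lambda\circ\omega$ on $M/pM$ has rank at most $2q$. Some minor of order $2q$ is a non-zero integer polynomial in $\lambda$, so the rank is exactly $2q$ with probability $1-O(1/p)$. Fix a $\chi$ with both of these properties. In particular, $\lambda\neq0$.

{\em The action.} Extend the image of $U$ in $M/pM$ to a maximal isotropic subspace for $\lambda\circ\omega$. Let $U'$ and $\Lambda'$ be its preimages in $M$ and $\Gamma$; each has index $p^q$. The group $\Lambda'/\ker\lambda$ is abelian, and $\Lambda'/\Lambda\cong U'/U$ is free abelian. Hence $\chi$ extends to a homomorphism $\Lambda'\to\F_p$. Let $K$ be its kernel, and let $X=K\backslash\Gamma$, so that $|X|=p^{q+1}$.

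The stabilizer of $Kg$ meets $\Lambda$ in $\ker\chi_g$, and meets $Z$ in $\ker\lambda$. The map $\chi_g$ depends only on the image of $g$ in $M/U'$. So it is balanced for at least half of the points $Kg$ of $X$.

{\em Deleting a point.} Choose $x_0\in X$, and make $X'=X\setminus\{x_0\}$ into an $S$-set by deleting $x_0$ from its cycle under each generator. Only $O(1)$ points of $X'$ violate a relator, so the local defect of $X'$ is $O(p^{-q-1})$. Let $\epsilon$ be its global defect, and extend an optimal action $*$ on $X'$ to $X$ by fixing $x_0$. This differs from the original action on $\epsilon|X'|+O(1)$ pairs, and it is not transitive.

Suppose that $\epsilon\rho$ is less than a sufficiently small constant. Since $\rho/|X|\to0$, Lemma \ref{lemma:close} gives a point $x=Kg$ with $\chi_g$ balanced whose two stabilizers agree up to word length $C_7\rho$. Let $K'$ be its stabilizer under $*$. Then $K'$ contains $\ker\chi_g$, and hence $\ker\lambda$. Some element of a fixed basis of $Z$ lies outside $\ker\lambda$. This element has bounded word length, so it lies outside $K'$. Therefore $K'\cap Z=\ker\lambda$.

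It follows that $\lambda\circ\omega$ vanishes on the image of $K'$ in $M$, so this image has index at least $p^q$. The orbit of $x$ under $*$ thus has at least $p\cdot p^q=|X|$ points, which is a contradiction. We conclude that $\epsilon\gg p^{-1/(a+2n_2)}$.

Finally, given a small $\delta>0$, Bertrand's postulate supplies a prime $p\asymp\delta^{-1/(q+1)}$ for which $X'$ has local defect at most $\delta$. Hence $\SR_\Gamma(\delta)\gg\delta^{1/D}$, as required.
\end{proof}

\end{document}
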